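\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathrm H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Optimal hypercontractivity on graph products]{Optimal Hypercontractivity and Log--Sobolev inequalities on Graph Products of Cyclic and Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a graph product of cyclic groups and of finite or affine Coxeter groups. For $1<p<q<\infty$ we show that the word-length semigroup of $G$ has optimal hypercontractive time $\frac12\log\frac{q-1}{p-1}$ exactly when no factor is $\Z_3$. This covers all symmetric groups and all right-angled Artin groups. On $\Z_n$, $n\ne3$, the sharp Log--Sobolev inequality remains true when the word length $\psi_n$ is lowered to $1+\frac12\log(5\psi_n-4)$, and the coefficient $\frac12$ is optimal. Both results come from one entropy estimate for the permutation actions of a group. The case of an arbitrary Coxeter group is not settled.
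\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a countable group with a fixed generating set and word length $|\cdot|$. Its von Neumann algebra $\LL(G)$ is generated by the left translations $\lambda_g$ and carries the canonical trace $\tau$. When the word length is conditionally negative, the multipliers
\[
P_t:\sum_g\hat x(g)\lambda_g\mapsto\sum_ge^{-t|g|}\hat x(g)\lambda_g
\]
form a Markov semigroup. For $1<p\le q<\infty$ one would like to know the first time $t_{p,q}$ at which $P_t$ is a contraction from $L_p(\LL(G))$ to $L_q(\LL(G))$. For $G=\Z_n$ we may identify $\lambda_k$ with the character $\chi_k(j)=e^{2\pi ikj/n}$ and $\tau$ with the uniform probability $\mu_n$. Then $P_t$ is the Poisson-like semigroup with length $\psi_n(k)=\min(k,n-k)$. We also write $\Z_\infty=\Z$ and $\psi_\infty(k)=|k|$.

The value $t_{p,q}=\frac12\log\frac{q-1}{p-1}$ was found by Bonami \cite{Bon70} for $\Z_2$, by Weissler \cite{Wei80} for $\Z$, and by Beckner, Janson and Jerison \cite{BJJ83} for $\Z_4$. Yao \cite{Yao25} obtained it for $n=2^k$ and $n=3\cdot2^k$, $k\ge1$. All $n\ge4$ were then settled by Yao \cite{Yao26a} and by Xie and Zhang \cite{XZ26a}, the latter building on Frank and Ivanisvili \cite{FI26}. On $\Z_3$ the optimal time is larger, and it was determined in \cite{CFHQW26}.

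Fewer nonabelian cases are known. Free products of copies of $\Z_2$ were treated in \cite{JPPPR15}. Junge, Palazuelos, Parcet and Perrin \cite{JPPP17} proved sharp $L_2\to L_q$ bounds, with $q$ even, for certain groups without short loops, and non-optimal bounds for general Coxeter groups. Free groups were settled by Xie and Zhang \cite{XZ26b}, whose third-moment criterion gives further examples, and again by Yao \cite{Yao26b}. Most recently, Yao \cite{Yao26c} showed that the sharp inequality passes to crossed products by cyclic groups other than $\Z_3$.

Given a countable simple graph with a group $G_v$ at each vertex, the \emph{graph product} is the free product of the $G_v$ modulo the relations that adjacent groups commute. We generate it by the union of the generating sets of the $G_v$. Cyclic groups carry one generator, and Coxeter groups carry their finitely many simple reflections. Our main result is the following.

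\begin{theorem}\label{T:hyp}
Let $G\ne\{1\}$ be a graph product in which each vertex group is
\begin{enumerate}
\item[(a)] a cyclic group, or
\item[(b)] a Coxeter group in which each generator fails to commute with at most three others, or
\item[(c)] a Coxeter group with at most six generators.
\end{enumerate}
If no vertex group is $\Z_3$, then for $1<p\le q<\infty$,
\[
\|P_t\|_{L_p\to L_q}\le1\quad\Longleftrightarrow\quad t\ge\frac12\log\frac{q-1}{p-1}.
\]
If some vertex group is $\Z_3$, this equivalence fails for every $p<q$.
\end{theorem}

Every irreducible finite or affine Coxeter group satisfies (b), except $\widetilde D_4$, which satisfies (c). So the theorem contains all finite and affine Coxeter groups, as well as all graph products of cyclic groups. A single vertex gives the cyclic results above, and graphs without edges give the free groups. As far as we know, it is new already for the symmetric groups and for general right-angled Artin groups.

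By Gross's argument \cite{Gro75}, the positive part reduces to a Log--Sobolev inequality (LSI). Put
\[
\HH[x]=\tau(|x|^2\log|x|^2)-\|x\|_2^2\log\|x\|_2^2 .
\]

\begin{theorem}\label{T:lsi}
Let $G$ be as in Theorem~\ref{T:hyp}, with no vertex group $\Z_3$. Then
\[
\HH[x]\le2\sum_{g\in G}|g|\,|\hat x(g)|^2,\qquad x\in\C[G].
\]
\end{theorem}

On the cyclic groups themselves we get more. The inequalities of \cite{Yao26a,XZ26a} have the weight $2\psi_n(k)$, which can be replaced by a logarithm.

\begin{theorem}\label{T:log}
For $n\ge4$ and $f=\sum_ka_k\chi_k$,
\[
\int_{\Z_n}|f|^2\log|f|^2\,d\mu_n-\|f\|_2^2\log\|f\|_2^2
\le\sum_{k\ne0}\bigl(2+\log(5\psi_n(k)-4)\bigr)|a_k|^2 .
\]
The value $2$ at $k=\pm1$ cannot be lowered, and no weight $C+c\log\psi_n(k)$ with $c<1$ works for all $n$.
\end{theorem}

On the circle, a sharp LSI with logarithmic weights is due to Beckner \cite{Bec92}. It rests on conformal invariance, which is not available on $\Z_n$.

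The proofs have three parts.
\begin{enumerate}
\item \emph{An estimate for cuts.} An action of $G$ turns $x$ into an operator matrix. We bound the entropy dissipation of $x$ by the entropies of the entries in two off-diagonal blocks. The scheme of differentiating along a semigroup, bounding a divided difference and comparing resolvents is taken from Yao \cite{Yao26c}, who uses the dual action on a crossed product. Here we carry it out for an arbitrary permutation action, with a separate weight for each entry.
\item \emph{Two choices of the cut.} Half of a cycle gives Theorem~\ref{T:log}. One point of $G/K$ gives an inequality for the cosets of any subgroup $K$, normal or not. It is a many-term relative of the martingale convexity inequality of Ricard and Xu \cite{RX16}.
\item \emph{Two inductions.} For Coxeter groups we remove one generator at a time. For graph products we pass to the kernel of the retraction onto a vertex group. The graph grows, but the words get shorter.
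\end{enumerate}
We have not been able to treat all Coxeter groups. Conditions (b) and (c) enter only through the coset count in Lemma~\ref{L:count}. For general groups, the absence of triangles in the Cayley graph is not enough, as Remark~\ref{R:counter} shows.

Section~\ref{S:cut} contains the estimate for cuts, and Section~\ref{S:base} its two applications. The inductions and the proofs of Theorems~\ref{T:hyp} and~\ref{T:lsi} are in Section~\ref{S:ind}.

\section{Matrix formulation of LSI and the estimate for cuts}\label{S:cut}

We write $\ip{x,y}=\tau(x^*y)$, and $x_C=\sum_{g\in C}\hat x(g)\lambda_g$ for $C\subset G$. The functional $\HH$ is norm continuous and does not change when $G$ is embedded in a larger group. Moreover
\[
\HH[cx]=|c|^2\HH[x],\qquad \HH[\lambda_gx\lambda_h]=\HH[x],\qquad \HH[\lambda_g]=0 .
\]
We quote the tracial form of Gross's theorem.

\begin{proposition}[\cite{Gro75,OZ99}, see also \cite{JPPP17,RX16}]\label{P:gross}
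Let $\psi:G\to\mathbb R_+$ be conditionally negative and vanish at the identity. Suppose that $\HH[x]\le2\sum_g\psi(g)|\hat x(g)|^2$ on $\C[G]$. Then $\lambda_g\mapsto e^{-t\psi(g)}\lambda_g$ is a contraction from $L_p$ to $L_q$ whenever $1<p\le q<\infty$ and $t\ge\frac12\log\frac{q-1}{p-1}$.
\end{proposition}

The hypothesis is often stated on the whole form domain. It extends there by truncating Fourier series, since $\HH$ is lower semicontinuous on $L_2$.

\subsection*{Actions, cuts and weights}
Let $G$ act on a countable set $X$, with permutation representation $\rho$. Equip $\mathcal M=\LL(G)\bar\otimes B(\ell_2X)$ with its natural trace $\Tr$. By Fell's absorption principle, $\lambda_g\mapsto\lambda_g\otimes\rho_g$ extends to a normal $*$-homomorphism $\pi:\LL(G)\to\mathcal M$. The entries of $\pi(y)$ are
\[
y_{\alpha\beta}=y_{\{g:\,g\beta=\alpha\}},\qquad\alpha,\beta\in X.
\]
If $y=y^*$ and $\|y\|_2=1$, then
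\begin{equation}\label{E:rows}
\|y_{\alpha\beta}\|_2=\|y_{\beta\alpha}\|_2,\qquad\sum_\beta\|y_{\alpha\beta}\|_2^2=1 .
\end{equation}

A \emph{cut} is a set $A\subset X$ such that $\ell_A(g)=\frac12|gA\triangle A|$ is finite for all $g$. Its two sides are $A$ and $X\setminus A$, and $\partial A$ is the set of ordered pairs $(\alpha,\beta)$ lying on opposite sides. Each $g$ satisfies $g\beta=\alpha$ for exactly $2\ell_A(g)$ pairs in $\partial A$. The function $\ell_A(g)=\frac12\|1_{gA}-1_A\|_2^2$ is conditionally negative.

\begin{definition}
A weight $w:B\to(0,\infty)$ on $B\subset X$ is \emph{admissible} if
\[
\sum_{\alpha,\beta\in B}\|y_{\alpha\beta}\|_2\,z_\alpha z_\beta\le\sum_{\alpha\in B}w(\alpha)z_\alpha^2
\]
for all finitely supported $z\ge0$ and all self-adjoint $y\in\LL(G)$ with $\|y\|_2=1$.
\end{definition}

\begin{proposition}\label{P:cut}
Let $A$ be a cut. For each $\beta\in X$ let $w_\beta$ be an admissible weight on the side not containing $\beta$, and put $\omega_{\alpha\beta}=\frac12(w_\beta(\alpha)+w_\alpha(\beta))$. Let $x\in\C[G]$ and $x(t)=\sum_ge^{-t\ell_A(g)}\hat x(g)\lambda_g$. Then
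\begin{equation}\label{E:cut}
-\frac{d}{dt}\HH[x(t)]\le\sum_{(\alpha,\beta)\in\partial A}
\Bigl(\HH[x(t)_{\alpha\beta}]+2(1+\log\omega_{\alpha\beta})\|x(t)_{\alpha\beta}\|_2^2\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
We may take $t=0$ and $\|x\|_2=1$. Let $Q=1\otimes1_A$ and $\xi=[Q,\pi(x)]$. The entries of $\xi$ are $\pm x_{\alpha\beta}$ on $\partial A$ and zero elsewhere, and only finitely many are nonzero.

Since $s^2\log s^2$ is $C^1$ on $\mathbb R$, we can differentiate $\HH$ by the trace chain rule, applied to the self-adjoint matrix with off-diagonal entries $x(t)$ and $x(t)^*$. Thus the left side of \eqref{E:cut} is
\[
-4\re\ip{x'(0),x\log|x|}=2\lim_{\varepsilon\downarrow0}D_\varepsilon,
\qquad
D_\varepsilon=\re\Tr\bigl(\xi^*[Q,\pi(x\log(|x|+\varepsilon))]\bigr).
\]

\textbf{Step 1.} Define a bounded positive operator on $L_2(\mathcal M)$ by
\[
T\eta=\tfrac12\bigl(\pi(|x^*|)\eta+\eta\,\pi(|x|)\bigr).
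\]
We claim that
\begin{equation}\label{E:step1}
D_\varepsilon\le\|\xi\|_2^2+\ip{\xi,\log(T+\varepsilon)\xi}.
\end{equation}
The function $f(s)=s\log(|s|+\varepsilon)$ is $C^1$, and $f'(s)\le1+\log(|s|+\varepsilon)$. By concavity of the logarithm, its divided difference satisfies
\begin{equation}\label{E:dd}
f^{[1]}(a,b)=\int_0^1f'(va+(1-v)b)\,dv\le1+\log\Bigl(\frac{|a|+|b|}2+\varepsilon\Bigr).
\end{equation}
In $M_2(\mathcal M)$ put
\[
Y=\begin{pmatrix}0&\pi(x)\\\pi(x)^*&0\end{pmatrix},\qquad
\Xi=[Q\oplus Q,Y]=\begin{pmatrix}0&\xi\\-\xi^*&0\end{pmatrix}.
\]
Let $L_Y,R_Y$ be the commuting operators of left and right multiplication by $Y$. Then
\[
2D_\varepsilon=\Tr\bigl(\Xi^*[Q\oplus Q,f(Y)]\bigr)=\ip{\Xi,f^{[1]}(L_Y,R_Y)\Xi}.
\]
The second equality is the Leibniz rule when $f$ is a polynomial. It extends to our $f$ by $C^1$ approximation, since $\Xi\in L_1\cap L_2$. Now apply \eqref{E:dd} and use $|Y|=\pi(|x^*|)\oplus\pi(|x|)$. The two corners of $\Xi$ contribute equally, which gives \eqref{E:step1}.

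\textbf{Step 2.} We compare $T$ with an operator acting entry by entry. Let $i$ run over the pairs with $\xi_i\ne0$, and set
\[
r_i=\|\xi_i\|_2,\qquad h_i=\frac{\omega_i}{r_i}|\xi_i|,\qquad z_i=\frac{r_i}{\sqrt{\omega_i}} .
\]
Let $T_0\ge0$ multiply the entry $i$ on the right by $h_i$ and annihilate all other entries. For $\sigma>0$ put $\eta=\eta(\sigma)=(T_0+\sigma)^{-1}\xi$, so that $\eta_i=\xi_i(h_i+\sigma)^{-1}$. Completing the square gives
\begin{align*}
\ip{\xi,(T+\sigma)^{-1}\xi}&\ge2\re\ip{\xi,\eta}-\ip{\eta,(T+\sigma)\eta}\\
&=\ip{\xi,(T_0+\sigma)^{-1}\xi}-\ip{\eta,(T-T_0)\eta}.
\end{align*}
We integrate the difference of the resolvents over $\sigma>\varepsilon$ and obtain
\begin{equation}\label{E:step2}
\ip{\xi,\log(T+\varepsilon)\xi}\le\ip{\xi,\log(T_0+\varepsilon)\xi}
+\int_\varepsilon^\infty\ip{\eta,(T-T_0)\eta}\,d\sigma .
\end{equation}
As $\varepsilon\downarrow0$, the first term on the right tends to
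\begin{equation}\label{E:main}
\sum_i\tau(|\xi_i|^2\log h_i)=\sum_i\bigl(\tfrac12\HH[\xi_i]+r_i^2\log\omega_i\bigr).
\end{equation}

\textbf{Step 3.} We show that the integral in \eqref{E:step2} has a nonpositive limit. By functional calculus,
\[
\int_0^\infty\eta_i^*\eta_i\,d\sigma=\frac{r_i}{\omega_i}|\xi_i|,\qquad
\int_0^\infty\eta_i\eta_i^*\,d\sigma=\frac{r_i}{\omega_i}|\xi_i^*| .
\]
Both operators have $L_2$ norm $z_i^2$, and $\int_0^\infty\ip{\eta,T_0\eta}\,d\sigma=\sum_ir_i^2$. For $c\in\LL(G)$, the polar decomposition of $c$ and the Cauchy--Schwarz inequality give
\begin{align*}
\int_0^\infty|\tau(\eta_i^*c\,\eta_j)|\,d\sigma
&\le\Bigl(\int_0^\infty\tau(|c^*|\eta_i\eta_i^*)\,d\sigma\Bigr)^{1/2}
\Bigl(\int_0^\infty\tau(|c|\eta_j\eta_j^*)\,d\sigma\Bigr)^{1/2}\\
&\le\|c\|_2\,z_iz_j .
\end{align*}
The same bound holds for $\tau(\eta_jc\,\eta_i^*)$.

Put $z_{\alpha\beta}=0$ when $\xi_{\alpha\beta}=0$. Column $\beta$ of $z$ is supported on the side not containing $\beta$. Admissibility with $y=|x^*|$ therefore yields
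\[
\int_0^\infty\ip{\eta,\pi(y)\eta}\,d\sigma
\le\sum_\beta\sum_{\alpha,\alpha'}\|y_{\alpha\alpha'}\|_2\,z_{\alpha\beta}z_{\alpha'\beta}
\le\sum_{\partial A}w_\beta(\alpha)z_{\alpha\beta}^2 .
\]
Working row by row, we find in the same way
\[
\int_0^\infty\ip{\eta,\eta\,\pi(|x|)}\,d\sigma\le\sum_{\partial A}w_\alpha(\beta)z_{\alpha\beta}^2 .
\]
Hence $\int_0^\infty\ip{\eta,T\eta}\,d\sigma\le\sum_i\omega_iz_i^2=\sum_ir_i^2$, as required. Combining \eqref{E:step1}, \eqref{E:step2} and \eqref{E:main} proves \eqref{E:cut}.
\end{proof}

\section{LSI on $\Z_n$ and on coset spaces with logarithmic weights}\label{S:base}

The inductions in Section~\ref{S:ind} need a form of the LSI that applies to group extensions.

\begin{definition}
A weight $\gamma$ on a group $F$ satisfies the \emph{relative LSI} if, for every surjective homomorphism $\theta:G\to F$ and every $x\in\C[G]$,
\[
\HH[x]\le\sum_{k\in F}\bigl(\HH[x_k]+2\gamma(k)\|x_k\|_2^2\bigr),
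\qquad\text{where }x_k=x_{\theta^{-1}(k)} .
\]
\end{definition}

For $\theta=\mathrm{id}$ the terms $\HH[x_k]$ vanish, and this is the ordinary LSI with constant $2$. For $F=\Z_n$, $\gamma=\psi_n$ and positive $x$, the inequality is proved in \cite{Yao26c}.

\begin{theorem}\label{T:cyc}
Let $2\le n\le\infty$ and $n\ne3$. The weight
\[
\gamma_n(0)=0,\qquad\gamma_n(k)=1+\tfrac12\log(5\psi_n(k)-4)\quad(k\ne0)
\]
on $\Z_n$ satisfies the relative LSI, and so does $\psi_n$.
\end{theorem}

\begin{theorem}\label{T:coset}
Let $K$ be a subgroup of $G$. Partition the left cosets other than $K$ into finite families $X_1,X_2,\dots$ of sizes $N_1,N_2,\dots$, and put
\begin{equation}\label{E:omega}
\omega_k=\frac{1+\sqrt{N_k}}2+\sum_{j=1}^{k-1}\sqrt{N_j}.
\end{equation}
Then every $x\in\C[G]$ satisfies
\begin{align*}
\HH[x]\le\HH[x_K]+\frac12\sum_{k\ge1}\sum_{C\in X_k}
\Bigl(&\HH[x_C]+\HH[x_{C^{-1}}]\\
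&+2(1+\log\omega_k)\bigl(\|x_C\|_2^2+\|x_{C^{-1}}\|_2^2\bigr)\Bigr).
\end{align*}
\end{theorem}

We begin with the cyclic case. The next lemma is the only place where $n\ne3$ is used. Its Cauchy--Schwarz step is the classical one behind Carleman-type inequalities for power series; see \cite{Bur87}.

\begin{lemma}\label{L:arc}
Let $n\ne3$, and let $G$ act on $X=\Z_n$ by translations through a homomorphism onto $\Z_n$. Let $B\not\ni\beta$ be an interval with $2|B|\le n+1$, or a half-line if $n=\infty$. Then $w(\alpha)=\sqrt{5\psi_n(\alpha-\beta)-4}$ is admissible on $B$.
\end{lemma}

\begin{proof}
After a translation, and a reflection if necessary, $\beta=0$ and $B$ is an interval of integers in $[1,n)$. Here $\|y_{\alpha\alpha'}\|_2=m_{\alpha-\alpha'}$ with $\sum_km_k^2=1$. With $\check z(\alpha)=z(-\alpha)$, Cauchy--Schwarz and Plancherel give
\[
\sum_{\alpha,\alpha'}m_{\alpha-\alpha'}z_\alpha z_{\alpha'}\le\|z*\check z\|_{\ell_2}=\|z*z\|_{\ell_2}.
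\]
The integers in $B+B$ are distinct modulo $n$, so $z*z$ may be computed in $\Z$. By Cauchy--Schwarz again,
\[
\|z*z\|_{\ell_2}^2\le\Bigl(\sup_s\sum_{\substack{\alpha,\alpha'\in B\\\alpha+\alpha'=s}}\frac1{w(\alpha)w(\alpha')}\Bigr)\Bigl(\sum_\alpha w(\alpha)z_\alpha^2\Bigr)^2 .
\]
For fixed $s$, the index $\alpha$ runs over an interval $\{a,\dots,a+L\}\subset B$ with $2L+1\le n$. So it suffices to prove
\begin{equation}\label{E:conv}
\sum_{j=0}^L\frac1{w(a+j)\,w(a+L-j)}\le1 .
\end{equation}

Let $c_j=4^{-j}\binom{2j}j$, so that $\sum_{j=0}^Lc_jc_{L-j}=1$. The first four values of $c_j^{-2}$ are $1,4,\frac{64}9,\frac{256}{25}$, and $c_j^{-2}/j$ decreases for $j\ge1$. Hence
\[
c_j^{-2}\le5j+1\quad(j\ge0),\qquad c_j^{-2}\le5j-4\quad(j\ge3).
\]
Put $b=n-a-L\ge1$, so that $a+b\ge L+1$. For $j\le L/2$ consider
\[
u=\psi_n(a+j)=\min(a+j,\,b+L-j),\qquad v=\psi_n(a+L-j)=\min(a+L-j,\,b+j).
\]
Both are at least $j+1$. Also $u+v\ge L+2$, except possibly when $j=0$ and $n=2L+1$, and in that case $u+v\ge L+1$. Outside the exceptional case it follows that
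\[
(5u-4)(5v-4)\ge(5j+1)(5(L-j)+1)\ge(c_jc_{L-j})^{-2}.
\]
In the exceptional case $(5u-4)(5v-4)\ge5L-4$, which is at least $c_L^{-2}$ if $L\ge3$. Summing over $j$ proves \eqref{E:conv}, unless $n=5$ and $L=2$. There the sum equals $\frac2{\sqrt6}+\frac16<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cyc}]
Let $G$ act on $\Z_n$ through $\theta$. Take $A=\{1,\dots,\lfloor n/2\rfloor\}$, or the positive integers if $n=\infty$. Then $\ell_A=\psi_n\circ\theta$ and $x_{\alpha\beta}=x_{\alpha-\beta}$. Lemma~\ref{L:arc} applies to both sides of the cut and gives $1+\log\omega_{\alpha\beta}=\gamma_n(\alpha-\beta)$. Exactly $2\psi_n(k)$ pairs in $\partial A$ have difference $k$, so Proposition~\ref{P:cut} reads
\[
-\frac d{dt}\HH[x(t)]\le\sum_{k\ne0}2\psi_n(k)e^{-2t\psi_n(k)}\bigl(\HH[x_k]+2\gamma_n(k)\|x_k\|_2^2\bigr).
\]
Integrate over $t>0$ and note that $x(t)\to x_0$ in norm. Finally $\gamma_n\le\psi_n$, because $5m-4\le6^{m-1}\le e^{2(m-1)}$ for integers $m\ge1$.
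\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:log}]
The inequality is Theorem~\ref{T:cyc} with $\theta=\mathrm{id}$. For $f=1+\varepsilon(\chi_1+\chi_{-1})$ the left side is $4\varepsilon^2+o(\varepsilon^2)$, so the value $2$ is sharp. For $f=\sqrt n\,1_{\{0\}}$ the left side is $\log n$ and $|a_k|^2=1/n$ for all $k$. This rules out $c<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coset}]
Take $X=G/K$ and $A=\{K\}$, so that $\ell_A=1_{G\setminus K}$. By \eqref{E:rows}, the weight $1$ is admissible on $A$. We claim that the weight equal to $2\omega_k-1$ on $X_k$ is admissible on $X\setminus A$.

Write $m_{\alpha\beta}=\|y_{\alpha\beta}\|_2$ and $Z_k=\sum_{\alpha\in X_k}z_\alpha^2$. By \eqref{E:rows} and Cauchy--Schwarz,
\begin{align*}
\sum_{\alpha,\beta}m_{\alpha\beta}z_\alpha z_\beta
&=\sum_j\sum_{\alpha\in X_j}z_\alpha\Bigl(\sum_{\beta\in X_j}m_{\alpha\beta}z_\beta+2\sum_{k>j}\sum_{\beta\in X_k}m_{\alpha\beta}z_\beta\Bigr)\\
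&\le\sum_j\sqrt{N_jZ_j}\Bigl(Z_j+4\sum_{k>j}Z_k\Bigr)^{1/2}\\
&\le\sum_j\sqrt{N_j}\Bigl(Z_j+2\sum_{k>j}Z_k\Bigr)=\sum_k(2\omega_k-1)Z_k .
\end{align*}
This proves the claim. For $C\in X_k$, the entries of $x(t)$ at $(C,K)$ and $(K,C)$ are $e^{-t}x_C$ and $e^{-t}x_{C^{-1}}$, and both carry the averaged weight $\omega_k$. Integrating \eqref{E:cut} over $t>0$ finishes the proof, since $x(t)\to x_K$.
\end{proof}

\section{Induction to optimal LSI on Coxeter groups and graph products}\label{S:ind}

Let $(W,S)$ be a Coxeter system, fix $s\in S$, and let $W_J$ be the subgroup generated by $J=S\setminus\{s\}$. We use the following standard facts \cite[Section~2.4]{BB05}. The pair $(W_J,J)$ is a Coxeter system whose length is the restriction of that of $W$. Each left coset of $W_J$ has a unique shortest element $u$, and $|uv|=|u|+|v|$ for $v\in W_J$. If $u\ne1$, every reduced word for $u$ ends in $s$. Let $N_k$ be the number of cosets whose shortest element has length $k$.

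\begin{lemma}\label{L:count}
If $W$ satisfies \textup{(b)} or \textup{(c)}, then the numbers \eqref{E:omega} satisfy $1+\log\omega_k\le k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Clearly $N_1=1$. We first show that $N_k\le5\cdot7^{k-2}$ for $k\ge2$. Under (c), $N_k\le5^{k-1}$, because consecutive letters of a reduced word differ.

Under (b) we use the Cartier--Foata normal form \cite{CF69}. Let $u=s_k\cdots s_1$ be a reduced word for a shortest coset element. Call two letters \emph{linked} if they are equal or do not commute. Give $s_i$ depth $0$ if no $s_j$ with $j<i$ is linked to it. Otherwise its depth is one more than the largest depth of such an $s_j$. By exchanging unlinked letters we obtain a reduced word $u=F_m\cdots F_1F_0$, where $F_d$ is the product of the letters of depth $d$. These letters are distinct and commute, so $F_0=s$.

For $d\ge1$, each letter of $F_d$ is linked to some letter of $F_{d-1}$, which we choose as its parent. The two are different, since otherwise they would cancel. The children of a letter are therefore distinct generators that do not commute with it, and at most three such generators exist. Number them once and for all for each element of $S$. We obtain a ternary tree with $k$ nodes, which determines all letters and depths, and hence $u$. So $N_k\le\frac1{2k+1}\binom{3k}k$. This bound equals $3$ at $k=2$, and its successive ratios are less than $27/4<7$.

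It follows that $\omega_1=1$ and $\omega_2\le\frac{3+\sqrt5}2<e$. For $k\ge2$,
\[
\omega_{k+1}-\omega_k=\frac{\sqrt{N_k}+\sqrt{N_{k+1}}}2
\le\frac{\sqrt5\,(1+\sqrt7)}2\,7^{(k-2)/2}<(e^2-e)e^{k-2}.
\]
By induction, $\omega_k\le e^{k-1}$.
\end{proof}

\begin{theorem}\label{T:cox}
The word length of a Coxeter group satisfying \textup{(b)} or \textup{(c)} satisfies the relative LSI.
\end{theorem}

\begin{proof}
We argue by induction on $|S|$, the case $S=\emptyset$ being trivial. Both (b) and (c) pass to $W_J$. Let $\theta:G\to W$ be onto and put $K=\theta^{-1}(W_J)$.

Let $C=\theta^{-1}(uW_J)$ with $u$ shortest in its coset, and pick $g\in\theta^{-1}(u)$. The induction hypothesis, applied to $\lambda_g^{-1}x_C\in\C[K]$, gives
\[
\HH[x_C]\le\sum_{v\in W_J}\bigl(\HH[x_{uv}]+2|v|\,\|x_{uv}\|_2^2\bigr).
\]
This includes $C=K$. Applied to $x_{C^{-1}}\lambda_g$, it gives the same bound for $\HH[x_{C^{-1}}]$ with $vu^{-1}$ in place of $uv$.

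Insert these bounds in Theorem~\ref{T:coset}, where $X_k$ consists of the cosets with $|u|=k$. By Lemma~\ref{L:count},
\[
1+\log\omega_{|u|}+|v|\le|u|+|v|=|uv|=|vu^{-1}|\qquad(u\ne1).
\]
Each element outside $W_J$ occurs once as $uv$ and once as $vu^{-1}$, each time with the factor $\frac12$. This is the relative LSI for $W$.
\end{proof}

\begin{theorem}\label{T:graph}
Let $G$ be a graph product of groups whose word lengths satisfy the relative LSI. Then $\HH[x]\le2\sum_g|g|\,|\hat x(g)|^2$ for all $x\in\C[G]$.
\end{theorem}

\begin{proof}
We use induction on $\nu(x)=\sum_{g:\,\hat x(g)\ne0}|g|$, simultaneously for all such graph products. If $\nu(x)=0$, then $x$ is a scalar. Otherwise fix a shortest word for each $g$ in the support of $x$, and choose a vertex $v$ such that one of these words has a letter in $G_v$. Let $m(g)$ be the number of letters from $G_v$ in the word for $g$.

We recall the standard description of the kernel of the retraction $\theta:G\to G_v$. Take one copy of the graph with $v$ deleted for each $h\in G_v$, and glue these copies along the neighbours of $v$. Let $K$ be the graph product over the new graph, with the same vertex groups. The group $G_v$ acts on $K$ by permuting the copies, and it fixes the glued vertex groups. Then $K\rtimes G_v\cong G$. Indeed, one map sends an element $a$ in the copy $h$ to $hah^{-1}$, and the other sends each $G_{v'}$, $v'\ne v$, to the copy $h=1$. Both are the identity on $G_v$, both respect the defining relations, and they are mutually inverse.

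Write $g=\kappa(g)\theta(g)$ with $\kappa(g)\in K$. Moving the letters from $G_v$ to the right end of the word turns every other letter into a generator of $K$ or the inverse of one. Hence
\begin{equation}\label{E:short}
|\kappa(g)|_K\le|g|-m(g),\qquad|\theta(g)|\le m(g).
\end{equation}
In particular, each $x_h\lambda_h^{-1}\in\C[K]$, $h\in G_v$, has a smaller value of $\nu$ than $x$, with lengths measured in $K$. The relative LSI for $G_v$ and the induction hypothesis give
\[
\HH[x]\le\sum_{h\in G_v}\bigl(\HH[x_h\lambda_h^{-1}]+2|h|\,\|x_h\|_2^2\bigr)
\le2\sum_g\bigl(|\kappa(g)|_K+|\theta(g)|\bigr)|\hat x(g)|^2 .
\]
Now apply \eqref{E:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lsi}]
Combine Theorems~\ref{T:cyc}, \ref{T:cox} and~\ref{T:graph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hyp}]
The word length is conditionally negative on cyclic groups, since it equals $\ell_A$ for a cut, and on Coxeter groups by \cite{BJS88}. On $G$, the map $P_t$ is the graph product of the corresponding maps on the $\LL(G_v)$. A graph product of trace-preserving unital completely positive maps is completely positive \cite{CF17}, so the word length of $G$ is conditionally negative. If no vertex group is $\Z_3$, sufficiency now follows from Theorem~\ref{T:lsi} and Proposition~\ref{P:gross}.

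For the converse, let $s$ be a generator and $u=\lambda_s+\lambda_s^{-1}$. Then $P_tu=e^{-t}u$, and for small real $\varepsilon$,
\[
\|1+\varepsilon u\|_p=1+\frac{p-1}2\tau(u^2)\varepsilon^2+\frac{(p-1)(p-2)}6\tau(u^3)\varepsilon^3+O(\varepsilon^4).
\]
The terms of second order force $(q-1)e^{-2t}\le p-1$.

Finally, suppose that $s$ has order $3$ and that $P_t$ is a contraction when $(q-1)e^{-2t}=p-1$. The terms of second order cancel, $\tau(u^3)=2$, and $\varepsilon$ may have either sign. So the terms of third order must cancel too, that is,
\[
\frac{q-2}{\sqrt{q-1}}=\frac{p-2}{\sqrt{p-1}} .
\]
The function $(p-2)/\sqrt{p-1}$ is strictly increasing, so $p=q$.
\end{proof}

\begin{remark}\label{R:counter}
Theorem~\ref{T:hyp} might suggest that the LSI holds with constant $2$ whenever the word length is conditionally negative and the Cayley graph has no triangle. This is false, and no other constant works for all such groups.

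Let $n=2m+1$ and $G=\Z_n*\mathbb F_m$, where $a$ generates $\Z_n$ and $b_1,\dots,b_m$ is a basis of $\mathbb F_m$. Generate $G$ by the elements $b_j$ and $b_j^{-1}a^j$, $1\le j\le m$. The paths $a^i,\ a^ib_j,\ a^{i+j}$ form a complete graph on $n$ vertices with every edge subdivided once. By the normal form in a free product, the Cayley graph consists of translates of this block, glued at single vertices in the pattern of a tree. So it has girth $6$.

The block embeds isometrically in $\ell_1$ by $a^i\mapsto\delta_i$ and $a^ib_j\mapsto\delta_i+\delta_{i+j}$. Gluing at single vertices preserves this property, so the word length is conditionally negative. However, $x=n^{-1/2}\sum_i\lambda_{a^i}$ has $\HH[x]=\log n$ and $\sum_g|g|\,|\hat x(g)|^2<2$. The LSI constant of $G$ is therefore at least $\frac12\log n$.
\end{remark}

\end{document}
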